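\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}

\begin{document}
\title[Discrete interfaces in random environments]{Motion of discrete interfaces in random environments: the critical contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimizing movement scheme for interfaces on the square lattice with spacing $\e$, time step proportional to $\e$ and bounded random weights $1+\delta_\e c_e$. For $\delta_\e=\e$ and small, stationary, summably $\alpha$-mixing $c_e$, Ruf proved that rectangles have the same limit motion as without disorder. We remove the smallness condition and the mixing rate, and we allow $\delta_\e=O(\e^\beta)$ for any $\beta>1/2$. For independent, identically distributed weights the critical contrast is $\sqrt{\e/|\log\e|}$. Below this scale the motion is unperturbed. At this scale it has a new pinning threshold, which we compute. Above it, and up to contrasts of order one, every bounded set is pinned, provided the weights have a density. An example shows that ergodicity alone does not lead to a homogenized velocity.
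\end{abstract}
\maketitle

\section*{Introduction}
The scheme of Almgren, Taylor and Wang \cite{ATW} and of Luckhaus and Sturzenhecker \cite{LS} approximates motion by curvature by successive minimizations of a surface energy plus a dissipation. Braides, Gelli and Novaga \cite{BGN} ran it on the lattice $\e\Z^2$, with the nearest neighbor Ising energy as perimeter. For the critical time step $\tau=\g\e$ they found a quantized crystalline motion: a side of length $L$ of a coordinate rectangle moves inward with velocity $\frac1\g\lfloor 2\g/L\rfloor$. In particular it is pinned if $L>2\g$. Periodic weights can change both the velocity and the pinning threshold, see Braides and Scilla \cite{BrSc} and Scilla \cite{Sc}.

In a random environment the perimeter of a union $A$ of lattice squares becomes
\begin{equation}\label{perimeter}
P_\e(A)=\sum_{e\in\partial A}\e\,(1+\delta_\e c_e),
\end{equation}
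where $\{c_e\}$ is a bounded random field indexed by the sides of the squares and $\delta_\e$ is the contrast. Ruf \cite{Ruf} showed that the motion of \cite{BGN} persists if $\delta_\e=\e$, $\sup|c_e|<1/(4\g)$, and the field is stationary and $\alpha$-mixing with a summable rate. His bound on $c_e$ guarantees that rectangles remain rectangles. Without it defects appear at the corners, and one has to control them over $1/\e$ time steps. He left open the cases of a general $L^\infty$-bound, of high contrast, and of merely ergodic fields. We are not aware of later progress on these questions. Subsequent work on lattice schemes, such as \cite{CDM,CFS}, concerns deterministic energies, while the pinning and homogenization results of \cite{DDS,FM,FI} concern continuum equations.

In this paper we address all three questions. In Theorem \ref{sub} we obtain the conclusion of \cite{Ruf} for every bounded, stationary, $\alpha$-mixing field, with no rate, and every contrast $\delta_\e=O(\e^\beta)$ with $\beta>1/2$. For independent, identically distributed (i.i.d.) $c_e$ with mean zero and variance one, the behavior is decided by
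\begin{equation}\label{kappa}
\kappa=\lim_{\e\to0}\ \g\,\delta_\e^2\,\frac{|\log\e|}{\e}\in[0,+\infty].
\end{equation}
If $\kappa=0$, the motion is unperturbed (Theorem \ref{sub}). If $0<\kappa<\infty$, sides longer than an explicit $L_*(\kappa)<2\g$ are pinned and shorter ones keep their velocity (Theorem \ref{crit}). For instance,
\[
L_*(\kappa)=2\g\big(1+\kappa-\sqrt{\kappa^2+2\kappa}\,\big)\qquad\text{for }\kappa\le 2/15 .
\]
Hence the condition $\kappa=0$ is optimal for every law. If $\kappa=\infty$ and the law has a density, no bounded set moves in the limit (Theorem \ref{super}). This includes the high-contrast case of a constant $\delta_\e$. Finally, Example \ref{ergodic} gives an ergodic field obeying the bound of \cite{Ruf} for which a square shrinks along one sequence $\e_j\to0$ and is pinned along another.

The picture is not complete in two respects. For $\kappa=\infty$ the convergence is in probability, and laws without a density remain open. For $0<\kappa<\infty$ we exclude the exceptional rectangles for which the limit equation may have several solutions.

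We control the defects through outward minimality. Its preservation by the scheme is known for mean convex sets in the continuum, see De Philippis and Laux \cite{DL}, who build on work of Spadaro. We also adapt the density estimates of \cite{ATW,LS} and the comparison argument of Chambolle \cite{Ch}. For $\kappa=\infty$ we show that an auxiliary flow can be stopped at any given step by raising the weights next to its boundary, at a small cost in probability. This change of measure is in the spirit of the Mermin--Wagner type perturbations used for geodesics by Dembin, Elboim and Peled \cite{DEP}.

\section{Notation and preliminaries}
\subsection{The model in lattice units}
We call the points of $\Z^2$ \emph{cells} and identify them with unit squares. An \emph{edge} is the common side of two adjacent cells, and a \emph{run} is a finite set of consecutive collinear edges. The set $\partial A$ consists of the edges between $A$ and $A^c$. Of these, $h(A)$ are horizontal and $v(A)$ are vertical. We write $|\cdot|$ for cardinality. Intervals of cells are intervals of integers, rectangles are products of intervals, and $Q_r(x)=x+[-r,r]^2$. Distances are taken in the $l^\infty$-norm, and connectedness refers to adjacent cells.

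The field $\{c_e\}$ is always bounded by a deterministic constant and stationary under $\Z^2$. As in \cite{Ruf}, it is called \emph{$\alpha$-mixing} if $\sup|\PP(G\cap G')-\PP(G)\PP(G')|\to0$ as $k\to\infty$, where $G,G'$ range over the events determined by any two sets of edges at distance at least $k$. We put
\[
n=\g/\e,\qquad \delta=\delta_\e,\qquad\sigma=n\delta,\qquad a_e=n(1+\delta c_e),\qquad w_e=a_e-\EE[a_e],
\]
and write $a(I)$, $w(I)$ for sums over a set $I$ of edges. We assume that for some fixed $\vartheta>0$
\begin{equation}\label{elliptic}
\vartheta n\le a_e\le n/\vartheta ,
\end{equation}
which is automatic if $\delta\to0$. Let $d_F(x)\geq 1$ be the distance from $x$ to $F^c$ if $x\in F$, and to $F$ otherwise. After multiplication by $\g/\e^2$, the energy of \cite{BGN,Ruf} with perimeter \eqref{perimeter} and time step $\tau=\g\e$ reads
\[
E(A,F)=P(A)+\sum_{A\Delta F}d_F,\qquad P(A)=a(\partial A).
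\]
A \emph{discrete flow} is a sequence of finite sets $A_k$ such that $A_{k+1}$ is any minimizer of $E(\cdot,A_k)$. The empty set stays empty. In the original variables the flow is $A_\e(t)=\e A_{\lfloor t/\tau\rfloor}$. A side of $sn$ cells has length $\g s$, and a displacement of $N$ cells per step is a velocity $N/\g$. Note that $E(A^c,F^c)=E(A,F)$ and
\begin{equation}\label{submod}
P(A\cup B)+P(A\cap B)\le P(A)+P(B).
\end{equation}

All estimates are meant for large $n$, the other parameters being fixed. The constants $c,C>0$ do not depend on $n$. We work in a box $\cB=[-\Gamma n,\Gamma n]^2$, where $\Gamma\ge4$ is a fixed integer with $A_0\subset\frac14\cB$. Statements about upper sides are also used for the other three sides.

\subsection{Limit motions}
For $s_*\in(0,2]$ let $V(s)=\lfloor2/s\rfloor$ if $0<s\le s_*$ and $V(s)=0$ if $s>s_*$. This function is non-increasing and left-continuous. We denote its right limit by $V(s+)$.

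\begin{dfntn}
A \emph{motion with threshold $s_*$} is a family of non-degenerate coordinate rectangles $A(t)\subset\R^2$, $0\le t<t^*$, whose sides move inward in a locally Lipschitz way, with lengths $L_i$ and velocities $v_i$ satisfying
\begin{equation}\label{inclusion}
V\big(\tfrac{L_i(t)}{\g}+\big)\le\g\, v_i(t)\le V\big(\tfrac{L_i(t)}{\g}\big)\quad\text{for almost every }t.
\end{equation}
Here either $t^*=\infty$ or a side length tends to zero as $t\uparrow t^*$.
\end{dfntn}

For every initial rectangle there is a piecewise affine motion with equality on the right in \eqref{inclusion}. We call it the \emph{standard motion}. It has a fixed center. Let $L_1\le L_2$ be the initial lengths and $L_*=\g s_*$. As in \cite{BGN}, there is no other motion if
\begin{equation}\label{unique}
L_1\ne L_*,\qquad\text{and}\qquad 2\g/L_1\notin\mathbb N\ \text{ in case }L_1<L_*<L_2 .
\end{equation}
Indeed, nothing moves if $L_1>L_*$. If $L_1<L_*$, then $L_2$ decreases strictly, while $L_1/\g$ stays at a continuity point of $V$ as long as $L_2>L_*$ and decreases strictly afterwards. So the velocities are determined except at isolated times. By the Arzel\`a--Ascoli theorem, motions depend continuously on the initial rectangle at every datum satisfying \eqref{unique}.

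The motions of \cite{BGN} are those with threshold $2$. The result we improve is the following.

\begin{thrm}[Ruf \cite{Ruf}]
Let $\delta_\e=\e$ and $\sup|c_e|<1/(4\g)$, and let the field be $\alpha$-mixing with summable coefficients. Almost surely, discrete flows whose initial rectangles converge to a non-degenerate rectangle converge, up to subsequences, to a motion with threshold $2$.
\end{thrm}

Here and below convergence is in the Hausdorff metric, locally uniformly on $[0,t^*)$.

\subsection{Tools from probability theory}
We measure the size of the disorder by a number $\Lambda=\Lambda(n)$ such that
\begin{equation}\label{H}
|w(I)|\le\sqrt{\Lambda|I|}\qquad\text{for all runs $I$ in }\cB .
\end{equation}
There are $O(n^3)$ such runs. For independent $c_e$, Hoeffding's inequality and the Borel--Cantelli lemma therefore show that almost surely \eqref{H} holds for large $n$ with
\begin{equation}\label{Hiid}
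\Lambda=C\sigma^2\log n .
\end{equation}
Note that $\kappa=\lim\sigma^2\log n/n$. Besides the inequalities of Hoeffding and Bernstein we use three known results.

\begin{thrm}\label{tools}
\begin{enumerate}
\item[(i)] Let $X_j$ be a bounded, centered, strictly stationary sequence which is $\alpha$-mixing in the above sense, that is, with arbitrary index sets. Then $\EE|X_1+\dots+X_k|^q\le C_qk^{q/2}$ for every $q\ge2$.
\item[(ii)] Let $X_j$ be i.i.d., bounded and centered with variance one, and let $\sqrt k\ll x_k\ll k$. For $z\in\R$ and $\zeta>0$,
\[
\PP\big(|X_1+\dots+X_k-zx_k|<\zeta x_k\big)\ge\exp\big(-(z^2/2+o(1))x_k^2/k\big).
\]
\item[(iii)] Let $X_x\ge0$, $x\in\Z^2$, be i.i.d. The maximum of $\sum_{x\in T}X_x$ over connected sets $T\ni0$ with $|T|\le k$ has expectation at most
\[
Ck\int_0^\infty\PP(X_0>u)^{1/2}\,du\le Ck\|X_0\|_{L^3},
\]
with universal constants.
\end{enumerate}
\end{thrm}

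In (i), Bradley \cite{Br} shows that the maximal correlation between index sets at distance $k$ tends to zero, and Utev and Peligrad \cite{UP} prove Rosenthal's inequality under this condition. Part (ii) is the moderate deviation lower bound \cite[Theorem 3.7.1]{DZ}, and (iii) is due to Martin \cite{Ma}.

\section{Limit motion below the critical contrast}
\subsection{Qualitative behavior}
Rectangles are not preserved by the scheme, but the following property is.

\begin{dfntn}
Let $f\ge1$. A set $B$ is \emph{$f$-outward minimizing} in $U$ if
\begin{equation}\label{om}
P(Q\cap B)+\sum_{Q\setminus B}f\le P(Q)\qquad\text{for all finite }Q\subset U.
\end{equation}
\end{dfntn}

\begin{lmm}\label{outward}
If $A$ minimizes $E(\cdot,F)$, then $A$ is $d_F$-outward minimizing in $F$, and so is $A^c$ in $F^c$. Along a discrete flow, $B_k:=A_0\cap\dots\cap A_k$ is $1$-outward minimizing in $A_0$.
\end{lmm}
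\begin{proof}
Compare $A$ with $A\cup Q$ and use \eqref{submod}. The same applies to complements. For $Q\subset A_0$, testing with $Q\cap B_j\subset A_j$ gives $P(Q\cap B_{j+1})+|Q\cap B_j\setminus B_{j+1}|\le P(Q\cap B_j)$. Now sum over $j<k$.
\end{proof}

\begin{lmm}\label{density}
\begin{enumerate}
\item[(i)] Let $x\in T$ and $T_r=T\cap Q_r(x)$. If $|\partial T_r|\le C_0|\partial T_r\cap\partial Q_r(x)|$ for $0\le r\le\rho$, then $|T_\rho|\ge\rho^2/(4C_0^2)$.
\item[(ii)] If $B$ is $1$-outward minimizing in $Q_\rho(x)$ and $x\notin B$, then $|Q_\rho(x)\setminus B|\ge c\rho^2$.
\item[(iii)] If $A$ minimizes $E(\cdot,F)$, then $d_F\le C\sqrt n$ on $A\Delta F$.
\end{enumerate}
The constants $c,C$ depend only on $\vartheta$.
\end{lmm}
\begin{proof}
The lattice isoperimetric inequality gives $4|T_r|^{1/2}\le|\partial T_r|\le4C_0(|T_r|-|T_{r-1}|)$. Hence $|T_r|^{1/2}-|T_{r-1}|^{1/2}\ge1/(2C_0)$, which proves (i). For $T=B^c$, \eqref{om} yields $a(\partial T_r\setminus\partial Q_r(x))\le a(\partial T_r\cap\partial Q_r(x))$, so (ii) follows from \eqref{elliptic} and (i). If $x\in A\Delta F$ and $d_F(x)\ge2\rho$, then $d_F\ge\rho$ on $Q_\rho(x)$. By Lemma \ref{outward} and (ii) we get $c\rho^3\le P(Q_\rho(x))\le Cn\rho$.
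\end{proof}

For the rest of this section we assume $\delta\to0$ and \eqref{H}. Then $\EE[a_e]=(1+o(1))n$, and this mean depends only on the orientation of $e$. Each endpoint of a maximal horizontal run of a boundary $\partial D$ is the endpoint of exactly one vertical edge of $\partial D$. So there are at most $v(D)$ such runs, and likewise at most $h(D)$ vertical ones. By the Cauchy--Schwarz inequality,
\begin{equation}\label{fluct}
\sum_{I\text{ maximal run of }\partial D}|w(I)|\le2\sqrt{\Lambda\,h(D)\,v(D)}\qquad\text{for all }D\subset\cB.
\end{equation}

Suppose that $B$ is $f$-outward minimizing in a rectangle $Q\subset\cB$ and contains its bottom row. Put $D=Q\setminus B$. Let $u$ be the number of rows of $Q$ missed by $B$, and let $j$ be the number of cells of $D$ in the first and last columns of $Q$. The number
\[
X=|\partial(Q\cap B)|-|\partial Q|+2u\ge0
\]
counts the edges of $\partial(Q\cap B)$ in excess of two per column and two per non-empty row. Counting row by row gives $v(D)\le2j+X$. Moreover $h(D)\le|\partial Q|+|\partial(Q\cap B)|\le Cn$ by \eqref{om}. Separating the means in \eqref{om}, we obtain
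\begin{equation}\label{basic}
\sum_Df+(1-o(1))nX+W\le(2+o(1))nu,
\end{equation}
where $W=w(\partial D\setminus\partial Q)-w(\partial D\cap\partial Q)$. Each maximal run of $\partial D$ is contained in $\partial Q$ or disjoint from it, so \eqref{fluct} bounds $|W|$. We first show that, away from the corners, the boundary has few steps.

\begin{lmm}\label{steps}
Fix $\eta>0$ and let $m=\lfloor\eta n\rfloor$. For $0\le r\le m$ let $Q^r=[p+r,q-r]\times[b,y_r]\subset\cB$, where $y_r$ is non-increasing and $Q^0$ has width at least $5m$. Let $B$ be $f$-outward minimizing in $Q^0$ and contain its bottom row. Assume that $B$ meets every row of every $Q^r$, or that for all $i$ we have $f\ge i$ on the $i$-th row of $Q^0$ from the top. Then for one of the rectangles $Q^r$ we have $v(D)+X\le C(1+\Lambda/n)$.
\end{lmm}
\begin{proof}
We may assume $\Lambda\ge n$. We mark the quantities belonging to $Q^r$ by the index $r$. By \eqref{fluct},
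\[
|W_r|\le C\sqrt{\Lambda n(j_r+X_r)}\le C\sqrt{\Lambda nj_r}+C\Lambda+nX_r/4 .
\]
In the first case $u_r=0$. In the second case the missed rows contribute at least $mu_r^2$ to $\sum_{D_r}f$, so $3nu_r\le\frac12\sum_{D_r}f+Cn$. In both cases \eqref{basic} gives
\[
|D_r|+nX_r\le C\sqrt{\Lambda nj_r}+C\Lambda .
\]
It thus suffices to find $r$ with $j_r\le C\Lambda/n$. If $j_r\ge\Lambda/n$ for all $r$, then
\[
|D_r|^2\le C\Lambda nj_r\le C\Lambda n\,(|D_r|-|D_{r+1}|),
\]
so $1/|D_r|$ grows by at least $1/(C\Lambda n)$ in each step. For $r_0=\lfloor m/2\rfloor$ we get $\sum_{r\ge r_0}j_r\le|D_{r_0}|\le C\Lambda$. The smallest term of this sum is at most $C\Lambda/n$.
\end{proof}

From now on in this section let $\Lambda\le Cn$. For an interval $I$, let $w_y(I)$ be the sum of $w$ over the upper edges of the cells of $I\times\{y\}$.

\begin{dfntn}
Fix $M\in\mathbb N$ and $\zeta>0$, and let $g=(g_i)_{i\ge0}$ satisfy $g_i\ge g_0$. The level $y\in\Z$ has \emph{profile $g$ over $I_0$} if $\big|w_{y-i}(I)-g_i|I|\big|\le\zeta n$ for $0\le i\le M$ and all intervals $I\subset I_0$. It is \emph{regular} if $|w_{y+i}(I)|\le\zeta n$ for $|i|\le2M$ and all intervals $I\subset[-\Gamma n,\Gamma n]$.
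\end{dfntn}

We always take $M$ large and $\zeta$ small in terms of the other fixed parameters. If $\Lambda=o(n)$, all levels are regular. Non-zero profiles will be needed in Section \ref{seccrit}.

\begin{lmm}\label{fill}
Fix $\eta>0$ and an integer $N\ge0$, and let $m=\lfloor\eta n\rfloor$. Let $Q=[p,q]\times[b,y]\subset\cB$ have width $\ell\ge5m$, and let $y$ have profile $g$ over $[p,q]$. Let $B$ be $f$-outward minimizing in $Q$ and contain its bottom row. Assume one of the following:
\begin{enumerate}
\item[(a)] $B$ meets every row of $[p+m,q-m]\times[b,y]$;
\item[(b)] for all $i\ge1$ we have $f\ge N+i$ on the $i$-th row from the top, and
\[
(\ell-3m)\big(Ni+\tfrac{i(i+1)}2+g_i-g_0\big)\ge2ni .
\]
\end{enumerate}
Then $B\supset[p+2m,q-2m]\times[b,y]$.
\end{lmm}
\begin{proof}
Lemma \ref{steps} with $y_r=y$ provides a rectangle $Q^r$ with $v(D)+X\le C_1$, and we take $M\ge C_1$. Then $D$ meets at most $C_1$ rows. In all but $C_1$ columns $x$, the set $D$ consists of the top $i(x)$ cells, where $u\le i(x)\le C_1$. These columns form at most $C_1+1$ intervals on which $i(x)$ is constant. The vertical edges of $\partial D$ and its edges in the exceptional columns are bounded in number, and $|w_e|\le\sqrt\Lambda=o(n)$. Summing over the non-exceptional columns, we get
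\[
W\ge\sum_x(g_{i(x)}-g_0)-C\zeta n-o(n).
\]
In case (a) we have $u=0$, and the sum is non-negative. In case (b),
\[
\sum_Df+W\ge\frac{2n}{\ell-3m}\sum_xi(x)-C\zeta n-o(n),\qquad u\le\frac{\sum_xi(x)}{\ell-2m-C_1}.
\]
In both cases \eqref{basic} yields $c|D|+nX/2\le C\zeta n+o(n)$. For small $\zeta$ this forces $X=0$ and $|D|<m$. So every row of $Q^r\cap B$ is an interval which lacks fewer than $m$ cells.
\end{proof}

\subsection{Identification of the velocity}
The next two results bound the displacement of a side in one step from above and from below.

\begin{crllr}\label{slow}
Let $\eta,N,m$ be as in Lemma \ref{fill} and let $A$ minimize $E(\cdot,F)$. Suppose that $F$ contains a rectangle $[p,q]\times[b,y]\subset\cB$ of width $\ell\ge7m$ and height at least $3m$, that $y-N$ has profile $g$ over $[p,q]$, and that
\[
(\ell-5m)\big(Ni+\tfrac{i(i+1)}2+g_i-g_0\big)\ge2ni\qquad\text{for all }i\ge1 .
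\]
Then $A\supset[p+3m,q-3m]\times[b+m,y-N]$. The same holds for $A^c$ and $F^c$. For $g=0$ the condition reduces to $(\ell-5m)(N+1)\ge2n$.
\end{crllr}
\begin{proof}
By Lemma \ref{density}(iii), $A$ contains $[p+m,q-m]\times[b+m,y-m]$. Apply Lemma \ref{fill}(b) to $[p+m,q-m]\times[y-m,y-N]$, on which $d_F(x)\ge y+1-x_2$.
\end{proof}

\begin{lmm}\label{fast}
Let $y$ be a regular level with $|y|\le\Gamma n/2$, let $F\subset\frac12\cB\cap\{x_2\le y\}$, and let $A$ minimize $E(\cdot,F)$. Then $A\subset\{x_2\le y\}$. If $1\le N\le M$ and $A$ meets $\{x_2>y-N\}$, then the row $y-N+1$ contains at least $(2-3\zeta)n/N$ cells of $A$.
\end{lmm}
\begin{proof}
Apply Corollary \ref{slow} with $N=0$, $g=0$ and $\eta=1/10$ to the lower side of $[-\Gamma n,\Gamma n]\times[y+1,y+n]\subset F^c$. Since $A$ lies within distance $C\sqrt n$ of $F$, the first claim follows.

Let $D=A\cap\{x_2>y-N\}$ and $v=v(D)>0$. Let $\Sigma$ be the set of lower edges of the cells of $D$ in the row $y-N+1$, and let $z$ be the number of columns which meet $D$ only in higher rows. Then $h(D)\ge2|\Sigma|+2z$ and $|D|\le v|\Sigma|/2+Nz$. The at most $v$ horizontal runs of $\partial D$ satisfy $|w(I)|\le\zeta n$. Comparing $A$ with $A\setminus D$, we obtain
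\[
N|D|\ge P(A)-P(A\setminus D)\ge a(\partial D)-2a(\Sigma)\ge(1-\zeta-o(1))nv+nz .
\]
As $n\ge N^2$, this gives $N|\Sigma|/2\ge(1-\zeta-o(1))n$.
\end{proof}

\begin{prpstn}\label{deterministic}
Suppose that $\delta\to0$ and that \eqref{H} holds with $\Lambda=o(n)$ along a sequence $\e_j\to0$. If the initial sets are rectangles converging to a non-degenerate rectangle, then a subsequence of the discrete flows converges to a motion with threshold $2$.
\end{prpstn}
\begin{proof}
Fix $s_0\in(0,1)$, an integer $N_0\ge3/s_0$ and $\eta<1/(20N_0)$, and let $m=\lfloor\eta n\rfloor$. Let $R_k$ be the smallest rectangle containing $A_k$, and let $\widehat R_k$ be $R_k$ without its four corner squares of side $2m$. We show by induction that
\begin{equation}\label{sandwich}
\widehat R_k\subset B_k\subset A_k\subset R_k\subset R_0
\end{equation}
as long as the sides of the preceding rectangles have at least $s_0n$ cells.

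Let $R_k=[p,q]\times[b,y]$ have width $\ell$ and put $N=\lfloor2n/(\ell-9m)\rfloor\le N_0$. Corollary \ref{slow}, applied to $[p+2m,q-2m]\times[b,y]$, gives
\[
A_{k+1}\supset[p+5m,q-5m]\times[b+m,y-N].
\]
By Lemma \ref{fast} we have $R_{k+1}\subset R_k$, and the top row $y-N'$ of $R_{k+1}$ satisfies
\begin{equation}\label{displacement}
(2-3\zeta)\frac n\ell-1\le N'\le\frac{2n}{\ell-9m}.
\end{equation}
By the same lemma, each row in $(y-N,y-N']$ contains at least $n/N_0>12m$ cells of $A_{k+1}$, so one of them lies over $[p+6m,q-6m]$. Lemma \ref{fill}(a) now gives $A_{k+1}\supset[p+7m,q-7m]\times[b+m,y-N']$.

Using all four sides, we see that $A_{k+1}$ contains a middle row and a middle column of $R_{k+1}$. They lie in $\widehat R_k\subset B_k$, hence in $B_{k+1}$. But $B_{k+1}$ is outward minimizing in all of $R_0$. So Lemma \ref{fill}(a) applies to the upper, lower, left and right halves of $R_{k+1}$, and yields $\widehat R_{k+1}\subset B_{k+1}$. This proves \eqref{sandwich}.

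Since $\eta$ and $\zeta$ are arbitrarily small, the Hausdorff distance between $A_k$ and $R_k$ is $o(n)$. For the same reason, \eqref{displacement} implies $V(\ell/n+\eta')\le N'\le V(\ell/n-\eta')$ for every small fixed $\eta'>0$ and large $n$, with $s_*=2$. The affine interpolations of the rescaled side positions are thus equi-Lipschitz, and each of their uniform limits satisfies \eqref{inclusion}. A diagonal argument with $s_0\downarrow0$ concludes the proof.
\end{proof}

\begin{thrm}\label{sub}
Let $\{c_e\}$ be bounded and stationary, and assume one of the following:
\begin{enumerate}
\item[(i)] the field is $\alpha$-mixing and $\delta_\e=O(\e^\beta)$ for some $\beta>1/2$;
\item[(ii)] the $c_e$ are independent and $\delta_\e=o\big(\sqrt{\e/|\log\e|}\big)$.
\end{enumerate}
Then the following holds almost surely. Whenever $\e_j\to0$ and $A_{\e_j}(0)$ are rectangles converging to a non-degenerate rectangle, any discrete flows $A_{\e_j}(t)$ converge, up to a subsequence, to a motion with threshold $2$. Under \eqref{unique} the whole sequence converges.
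\end{thrm}
\begin{proof}
It suffices to check \eqref{H} with $\Lambda=o(n)$ for every integer $\Gamma$. In case (ii) this is \eqref{Hiid}. In case (i) fix $0<\beta'<\beta-1/2$. By Theorem \ref{tools}(i) with large $q$, each run satisfies $|\sum_I(c_e-\EE[c_e])|\le n^{\beta'}|I|^{1/2}$ except with probability $Cn^{-5}$. By the Borel--Cantelli lemma we can take $\Lambda=C\sigma^2n^{2\beta'}=o(n)$.
\end{proof}

\section{The pinning threshold at the critical contrast}\label{seccrit}
In this section the $c_e$ are i.i.d.\ with mean zero and variance one, and $0<\kappa<\infty$. Most levels are still regular, but rare ones can stop a side. Without disorder, a side of $sn$ cells gains the energy $nG_i(s)$ by moving $i$ rows, where $G_i(s)=2i-s\,i(i+1)/2$. The cost of a fluctuation that compensates all these gains is
\begin{equation}\label{rate}
\begin{split}
\cI(s)&=\frac1{2s}\min\Big\{\sum_{i\ge0}b_i^2:\ b_i-b_0\ge G_i(s)\text{ for all }i\ge1\Big\}\\
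&=\frac1{2s}\min_{b\ge0}\Big\{b^2+\sum_{i\ge1}(G_i(s)-b)_+^2\Big\}.
\end{split}
\end{equation}
The minimizer has $b_0\le0\le b_i$. Constraints with $i\ge4/s$ can be dropped, since then $G_i(s)\le0$. The function $\cI$ is continuous and decreases strictly from $+\infty$ to $0$ on $(0,2]$. We define $s_*\in(0,2)$ and $L_*$ by
\begin{equation}\label{sstar}
\cI(s_*)=\kappa,\qquad L_*(\kappa)=\g s_* .
\end{equation}
For $6/5\le s\le2$ only the first constraint is needed and $\cI(s)=(2-s)^2/(4s)$. This gives the formula in the introduction.

\begin{lmm}\label{levels}
Almost surely, for all fixed $\Gamma,M,\zeta,s,g,H,J$ and large $n$, the following holds in $\cB$.
\begin{enumerate}
\item[(i)] Estimate \eqref{H} holds with $\Lambda\le Cn$, and all but $o(n)$ levels are regular.
\item[(ii)] If $s\sum g_i^2<2\kappa$ and $|I_0|\le sn$, then any $n/\log n$ consecutive levels contain one with profile $g$ over $I_0$.
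\item[(iii)] Let $\phi$ be an integer-valued function on a set of at most $sn$ columns, with oscillation at most $H$, whose graph consists of at most $J$ runs. Put $w(\phi)=\sum_xw_{\phi(x)}(\{x\})$. Then $\sum_{i=0}^Hw(\phi-i)^2\le(2\kappa s+\zeta)n^2$.
\end{enumerate}
\end{lmm}
\begin{proof}
We have $w_e/n=\delta c_e$ with $\delta\sim\sqrt{\kappa/(n\log n)}$. By adjusting $\zeta$, it is enough to treat integer $n$ and countably many values of the parameters.

(i) The first part is \eqref{Hiid}. By the maximal form of Hoeffding's inequality, a level is irregular with probability at most $n^{-c}$. Levels more than $4M$ apart are independent, so the second part follows from Hoeffding's inequality and the Borel--Cantelli lemma.

(ii) We may assume $|I_0|=\lfloor sn\rfloor$. Cut $I_0$ into $q$ almost equal intervals $I'$. By \eqref{H}, for large $q$ it suffices that $|w_{y-i}(I')-g_i|I'||\le\zeta n/(2q)$ for all $I'$ and $0\le i\le M$. By independence and Theorem \ref{tools}(ii), this has probability at least $n^{-s\sum g_i^2/(2\kappa)-o(1)}\ge n^{-1+c}$. A given window therefore fails with probability at most $\exp(-n^{c/2})$, which can be summed over windows, intervals and $n$.

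(iii) Shorten the runs so that their endpoints lie in $\lfloor\eta n\rfloor\Z$. By \eqref{H} this changes each $w(\phi-i)$ by at most $CJ\sqrt\eta\,n$, which is harmless for small $\eta$. Only $O(n)$ functions remain. For each of them and each unit vector $\theta\in\R^{H+1}$, the variable $\sum_i\theta_iw(\phi-i)$ is a sum of independent terms of size $O(\sigma)$ with total variance at most $\sigma^2sn$. By Bernstein's inequality it exceeds $(\sqrt{2\kappa s}+\zeta')n$ with probability at most $n^{-1-c}$, for any fixed $\zeta'>0$. Taking $\theta$ in a finite net, we see that (iii) fails with probability $O(n^{-c})$. This is summable along geometric sequences. The class of functions $\phi$ grows with $n$, so a geometric sequence with ratio close to one gives the claim for all large $n$.
\end{proof}

We fix a realization as in Lemma \ref{levels} and a flow starting from a rectangle. By Lemma \ref{fast} the flow stays forever in a rectangle bounded by regular levels, within distance $o(n)$ of $A_0$. We first show that a side shorter than the threshold passes every level in bounded time.

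\begin{prpstn}\label{outer}
Fix $s>0$. Suppose that $A_k\subset[p,q]\times\Z$ for all $k\ge k_0$, where $q-p+1\le sn$. Let $y_k$ be the highest row met by $\bigcup_{j\ge k}A_j$, or $-\infty$ if there is none. Then, uniformly in $k\ge k_0$,
\[
y_k\le y_{k_0}-V(s+)(k-k_0)+o(n).
\]
\end{prpstn}
\begin{proof}
We may assume $s<s_*$. Since $sV(s+)<2$, Lemma \ref{fast} gives $y_{k+1}\le y_k-V(s+)$ whenever $y_k$ is regular. There are only $o(n)$ irregular levels. So it suffices to find $j_0$, independent of $n$ and $k$, such that $y_{k+j_0}<y:=y_k$.

\textbf{Step 1} A comparison flow.
Fix integers $N_0\ge4/s$ and $K$, the latter large, and let $H=KN_0$. Put $R^+=[p,q]\times[b,y]$ and $R^-=[p,q]\times[b,y-H]$, where $b<y-H$ lies below all sets of the flow. Let $S_0=R^+$, and let $S_{j+1}$ be the largest minimizer of $E(\cdot,S_j)$ among the sets between $R^-$ and $R^+$. It exists by \eqref{submod}. For $F\subset F'$, \eqref{submod} and the monotonicity of the signed distance give
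\[
E(A\cup S,F')-E(S,F')\le E(A,F)-E(A\cap S,F).
\]
By induction it follows that $A_{k+j}\subset S_j$ and $S_{j+1}\subset S_j$.

Each $S_j$ is the subgraph of a function $\phi_j:[p,q]\to[y-H,y]$. To see this, push the cells of every column down, and let $z$ columns change. This removes at least $2z$ horizontal edges and does not increase the number of vertical ones. It affects $O(Hz)$ edges and cells, on which $|w_e|\le\sqrt\Lambda$ and $d_{S_{j-1}}\le H$. So the energy drops by at least $(2-o(1))nz$, and $z=0$.

With $v_j=v(S_j\setminus R^-)$, estimate \eqref{fluct} gives $|P(S_j)-P(R^-)-nv_j|\le Cn\sqrt{v_j}$. As $P(S_j)$ is non-increasing and $v_0=2H$, we conclude that
\begin{equation}\label{budget}
v_j\le CH,\qquad P(S_0)-P(S_j)\le CHn,
\end{equation}
with $C$ independent of $K$.

\textbf{Step 2} Energy decay.
Suppose that $\phi=\phi_j$ has maximum $y$. Its graph has at most $CH$ runs $I$, so $\sum_I\sqrt{\Lambda|I|}\le Cn\sqrt H$. Split $[y-H,y)$ into $K$ intervals of length $N_0$. For one of them, say $[z,z+N_0)$, the runs at these heights contribute at most $Cn/\sqrt K$ to the sum. Let $\phi'$ be the restriction of $\phi$ to $\{\phi\ge z+N_0\}$, and put $b_i=w(\phi'-i)/n$.

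For $1\le i\le N_0$ we form a competitor by deleting the rows $z+1,\dots,z+i$ of $S_j$ and lowering the higher rows by $i$. This removes at least $2i$ vertical edges. In each column it removes at most the top $i$ cells, so the dissipation is at most $sn\,i(i+1)/2$. Hence
\[
P(S_{j+1})-P(S_j)\le n\big(b_i-b_0-G_i(s)+C/\sqrt K+o(1)\big).
\]
Since $\cI(s)>\kappa$, compactness gives $\mu>0$, independent of $K$, such that $\sum_{i=0}^{N_0}b_i^2\le2\kappa s+\mu$ implies $b_i-b_0\le G_i(s)-\mu$ for some $1\le i\le N_0$. Lemma \ref{levels}(iii) verifies this bound on the $b_i$. For large $K$ we obtain $P(S_{j+1})\le P(S_j)-\mu n/2$. By \eqref{budget} this can happen only a bounded number of times.
\end{proof}

For the opposite bound we put the origin at a central cell of $A_0$. The \emph{upper arm} of $B_k$ is the largest $r_k$ with $\{0\}\times[0,r_k]\subset B_k$. The other three arms are defined in the same way.

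\begin{prpstn}\label{inner}
Fix $s,s_0>0$. Suppose that for $k_0\le k<k_1$ both horizontal arms of $B_k$ are at least $sn/2$ and both vertical arms are at least $s_0n$. Then, uniformly in $k_0$ and $k_1$,
\[
r_{k_1}\ge r_{k_0}-V(s)(k_1-k_0)-o(n).
\]
\end{prpstn}
\begin{proof}
Let $s\le s_*$ and $N=V(s)$. Choose $\eta$ small compared with $s$ and $s_0$ and such that $(s-10\eta)(N+1)>2$. Let $m=\lfloor\eta n\rfloor$, and denote by $\hat y$ the highest regular level not above $y$. Lemma \ref{fill}(a), applied above and below the horizontal axis, gives
\begin{equation}\label{armsfill}
B_k\supset[-sn/2+2m,\,sn/2-2m]\times[-s_0n/2,\,\hat r_k].
\end{equation}
Corollary \ref{slow} then yields $r_{k+1}\ge\hat r_k-N$. The map $y\mapsto\hat y-N$ is monotone, and along an orbit each irregular level is skipped at most once. The claim follows from Lemma \ref{levels}(i).

If $s>s_*$, choose $s_*<s'<\min\{s,2\}$ and put $g_i=b_i/s'$, where $(b_i)$ is optimal for $\cI(s')$. Then $s'\sum g_i^2=2\cI(s')<2\kappa$ and
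\begin{equation}\label{trap}
s'\big(\tfrac{i(i+1)}2+g_i-g_0\big)\ge2i\qquad\text{for all }i\ge1 .
\end{equation}
Take $\eta$ so small that $s''=s'+10\eta$ satisfies $s''<s$ and $s''\sum g_i^2<2\kappa$. By Lemma \ref{levels}(ii) some level $y\in[r_{k_0}-o(n),r_{k_0}]$ has profile $g$ over $[-s''n/2,s''n/2]$. If $r_k\ge y$, then \eqref{armsfill} holds with $s''$ and $y$ in place of $s$ and $\hat r_k$. Corollary \ref{slow} with $N=0$ gives $r_{k+1}\ge y$.
\end{proof}

\begin{thrm}\label{crit}
Let the $c_e$ be i.i.d.\ and bounded, with mean zero and variance one. Let $0<\kappa<\infty$ in \eqref{kappa}, and define $s_*$ by \eqref{rate} and \eqref{sstar}. Then the following holds almost surely. Whenever $\e_j\to0$ and $A_{\e_j}(0)$ are rectangles converging to a non-degenerate rectangle that satisfies \eqref{unique}, any discrete flows $A_{\e_j}(t)$ converge to the unique motion with threshold $s_*$ starting from that rectangle.
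\end{thrm}
\begin{proof}
Let $A^-(t)$ and $A^+(t)$ be the standard motions starting from the limit rectangle with all sides moved inward, respectively outward, by $2\xi$. Fix $t_0$ smaller than both extinction times. We measure all lengths in the original variables.

We claim that up to time $t_0$ the arms of $B_k$ exceed the half-sides of $A^-(k\tau)$ by at least $2\xi-o(1)$. As long as the arms exceed the half-sides of $A^-(t_0)$, Proposition \ref{inner} bounds their speed. So we can split $[0,t_0]$ into finitely many intervals during which they lose at most $\xi$. Assume the claim at the beginning $t_1$ of such an interval. Then throughout the interval the arms exceed the half-sides of $A^-(t_1)$, and we can apply Proposition \ref{inner} with $\g s$ equal to a side length of $A^-(t_1)$. Up to $o(1)$, the arms perpendicular to that side retreat with speed at most $V(s)/\g$, whereas the side itself moves at least that fast. This proves the claim.

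Likewise, $\bigcup_{j\ge k}\e A_j$ stays inside $A^+(k\tau)$ with a margin $2\xi-o(1)$. Here we use intervals during which the sides of $A^+$ move by at most $\xi$. From the beginning of such an interval on, the flow lies in a strip of width $\g s$ strictly smaller than the width of $A^+$ at its end. So $V(s+)/\g$ is at least the speed of the corresponding sides of $A^+$, and Proposition \ref{outer} preserves the margin.

By Lemma \ref{fill}(a) at regular levels, $B_k$ contains the rectangle spanned by its arms, up to a margin that is $o(1)$ after rescaling. Finally, by \eqref{unique} both $A^\pm$ converge to the unique motion as $\xi\to0$.
\end{proof}

\section{Total pinning above the critical contrast}
Now let the $c_e$ be i.i.d.\ and centered with an absolutely continuous law, and let $\kappa=\infty$. We keep \eqref{elliptic} but do not require $\delta\to0$. We call a finite set $S$ \emph{stable} if $P(S)<E(A,S)$ for all $A\subsetneq S$. If a stable set $S$ lies in $A_k$, then $d_{A_k}\ge d_S$ on $S$, and Lemma \ref{outward} with $Q=S$ gives $S\subset A_{k+1}$. The same holds for the complements. So it is enough to find stable sets in all small macroscopic squares. We write w.h.p.\ for ``with probability tending to one''.

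\begin{prpstn}\label{stable}
Fix $s>0$ and let $\ell=\lfloor sn\rfloor$. W.h.p.\ there is a stable set $S$ with $Q_{\ell/2}(0)\subset S\subset Q_{6\ell}(0)$.
\end{prpstn}
\begin{proof}
We choose, in this order, large constants $\lambda$ and $\rho$ and a small constant $\eta$.

\textbf{Step 1} A parametrization of the weights.
Let $\varphi$ be the probability density on $(-1,1)$ proportional to $\exp(-1/(1-u^2))$. We can write $c_e=\Psi(\xi_e,U_e)$, where $\{\xi_e\}$ and $\{U_e\}$ are independent i.i.d.\ families, $U_e$ has density $\varphi$, and with probability at least $1-\eta$ the value $\xi_e$ is such that
\[
\Psi(\xi_e,u')-\Psi(\xi_e,u)\ge c_0(u'-u)\qquad\text{for }-1<u<u'<1,
\]
with a constant $c_0>0$. In this case we call $e$ \emph{soft}. Indeed, with probability $1-\eta/2$ we may sample $c_e$ from a law with bounded density. Such a sample is $q(Y)$, where $Y$ is uniform on $(0,1)$ and the quantile function $q$ has difference quotients bounded below. In turn, with probability $1-\eta/2$ we may sample $Y$ as $Y'+\eta U_e/4$ with $Y'$ uniform on $(\eta/4,1-\eta/4)$, because this sum has density at most $(1-\eta/2)^{-1}$.

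Let $R=Q_{6\ell}(0)$ and consider the cross $\cC=\{x\in R:\min(|x_1|,|x_2|)\le\ell\}$. Let $Z$ be the set of $x\in\cC$ such that all edges of $Q_\rho(x)$ are soft. For small $\eta$, w.h.p.\ every row and column contains at most $\ell/\lambda$ cells of $\cC\setminus Z$, by Hoeffding's inequality and finite range of dependence. We work on this event. Put $f=\lambda$ on $Z$ and $f=1$ elsewhere.

\textbf{Step 2} An auxiliary flow.
Let $S_0=R$, and let $S_{k+1}$ be the smallest minimizer of
\[
P(S)+\sum_{S_k\setminus S}\min\{d_{S_k},f\}\qquad\text{among }S\subset S_k .
\]
As in Lemma \ref{outward}, $S_k$ is $1$-outward minimizing in $R$. Also $P(S_k)\le P(R)$, so $|\partial S_k|\le Cn$. For $k\ge1$ and $\emptyset\ne D\subset S_k$ we have
\begin{equation}\label{inward}
P(S_k)<P(S_k\setminus D)+\sum_D\min\{d_{S_{k-1}},f\}.
\end{equation}
Only $O(n)$ cells satisfy $d_{S_k}<\lambda$. Summing the energy inequalities, we get
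\begin{equation}\label{area}
P(S_k)+\sum_{R\setminus S_k}f\le P(R)+O(n^{3/2})\qquad\text{for }k\le\sqrt n .
\end{equation}
Hence $|\cC\setminus S_k|\le Cn^2/\lambda$ with $C=C(s,\vartheta)$. For large $\lambda$, Lemma \ref{density}(ii) gives $Q_{\ell/2}(0)\subset S_k$. Let $K$ be the first $k\ge1$ for which $S_k$ is stable. It remains to show that $K\le\sqrt n$ w.h.p.

\textbf{Step 3} Raising weights makes $S_k$ stable.
For $k\ge1$ let $\cE_k$ be the set of edges between two cells of $S_k$ that lie within distance $3\rho$ of both $\cC$ and $\partial S_k$. Then $|\cE_k|\le Cn$. Put $\omega=(2\rho+1)^2$ and $\theta=4\lambda\omega$. We claim that $S_k$ becomes stable if $a_e$ is raised by at least $\theta$ on the soft edges of $\cE_k$.

Suppose that $A=S_k\setminus D$, with $D\neq\emptyset$, violates stability for the new weights. Let $\nu$ be the number of raised edges in $\partial D$, and let $N=|D\cap Z|$ and $d=d_{S_k}$. By \eqref{inward},
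\begin{equation}\label{violation}
\theta\nu+\sum_D(d-1)<\lambda N .
\end{equation}
Consequently at most $N/4$ cells $x\in D\cap Z$ have $d(x)>\rho$, and at most $N/2$ have $\sum_{D\cap Q_\rho(x)}(d-1)\ge2\lambda\omega$. Let $x$ be one of the remaining cells of $D\cap Z$, and let $T$ be its connected component in $S_k\cap Q_\rho(x)$.

The edges of $\partial T_r$ outside $\partial Q_r(x)$ belong to $\partial S_k$. So \eqref{inward} gives
\[
a(\partial T_r\setminus\partial Q_r(x))\le a(\partial T_r\cap\partial Q_r(x))+\lambda\omega\qquad\text{for }r\le\rho .
\]
Since $\lambda\omega=o(n)$, Lemma \ref{density}(i) applies with $C_0=C_0(\vartheta)$. Thus $|T|\ge c\rho^2$ and $|\partial T|\le C\rho$, with constants depending only on $\vartheta$. At most $C\rho^{5/3}$ cells lie within distance $\rho^{1/3}$ of $\partial T$. Hence $\sum_T(d-1)\ge c\rho^{7/3}\ge2\lambda\omega$ for large $\rho$, and therefore $T\not\subset D$. As $T$ is connected, $\partial D$ contains an edge between two cells of $T$. This edge is soft and belongs to $\cE_k$. Each edge arises from at most $\omega$ cells $x$, so $\nu\ge N/(4\omega)$. This contradicts \eqref{violation}.

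\textbf{Step 4} A change of variables.
Let $t=\theta/(c_0\sigma)$. In Steps 5 and 6 we show that on an event $\mathcal G$ with $\PP(\mathcal G)\to1$,
\begin{equation}\label{cost}
\prod_{e\in\cE_k\text{ soft}}\frac{\varphi(U_e+t)}{\varphi(U_e)}\ge n^{-1/4}\qquad\text{for all }1\le k\le\sqrt n .
\end{equation}
Fix such a $k$. On $\mathcal G\cap\{K>\sqrt n\}$ replace $U_e$ by $U_e+t$ for the soft $e\in\cE_k$. This does not change $f$ or the perimeter of any set containing $S_k$, and it lowers no perimeter. So $S_1,\dots,S_k$ are unchanged. By Step 3, $S_k$ becomes stable.

The sets $S_j$ with $1\le j<k$ remain unstable. Indeed, let $A\subsetneq S_j$ satisfy $E(A,S_j)\le P(S_j)$ for the old weights. If $S_{j+1}\not\subset A$, then \eqref{submod} and \eqref{inward} give $E(A\cup S_{j+1},S_j)<E(A,S_j)$, and in particular $A\cup S_{j+1}\ne S_j$. So we may assume $A\supset S_{j+1}\supset S_k$, and then the inequality persists.

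Our map therefore takes values in $\{K=k\}$. It is a translation on each event $\{S_k=S\}$ once the $\xi_e$ are fixed, and it is injective because it preserves $S_k$. By \eqref{cost},
\[
\PP(K=k)\ge n^{-1/4}\,\PP(\mathcal G\cap\{K>\sqrt n\}).
\]
Summing over $k\le\sqrt n$ gives $\PP(\mathcal G\cap\{K>\sqrt n\})\le2n^{-1/4}$, as required.

\textbf{Step 5} Proof of \eqref{cost} for $\delta\ge(\log n)^{-3/4}$.
W.h.p.\ all edges of $R$ satisfy $1-U_e^2\ge1/(3\log n)$. Let $Y_e=t^{-1}\log(\varphi(U_e+t)/\varphi(U_e))$ if $e$ is soft and satisfies this bound, and $Y_e=0$ otherwise. As $t\log n\to0$, we have $|Y_e|\le C(1-U_e^2)^{-2}$, so all moments of $Y_e$ are bounded. Since $\varphi'/\varphi$ is odd, Taylor's formula gives $|\EE[Y_e]|\le Ct$. It suffices to prove that, in probability,
\begin{equation}\label{goal}
\max_{1\le k\le\sqrt n}\Big|\sum_{\cE_k}Y_e\Big|=o(\sigma\log n).
\end{equation}

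The complement of $S_k$ has no finite component $D$, since $Q=S_k\cup D$ would violate \eqref{om}. By \eqref{inward}, each component $D$ of $S_k$ satisfies
\begin{equation}\label{component}
\vartheta n|\partial D|<\lambda|D|\le\lambda|\partial D|^2 .
\end{equation}
So $\partial S_k$ consists of $O(1)$ closed curves of total length $O(n)$. Hence $\cE_k$ is covered by the edges of a connected set of $O(n)$ cells containing the origin. We assign to each cell its upper and right edges and apply Theorem \ref{tools}(iii). For any i.i.d.\ family $X_e$ this gives
\begin{equation}\label{animal}
\EE\Big[\max_{k\ge1}\sum_{\cE_k}|X_e|\Big]\le Cn\|X_e\|_{L^3}.
\end{equation}
If $\delta\ge(\log n)^{-3/4}$, then $n=o(\sigma\log n)$, and \eqref{goal} follows.

\textbf{Step 6} Proof of \eqref{cost} for $\delta<(\log n)^{-3/4}$.
Now we need cancellations. W.h.p.\ \eqref{H} holds with $\Lambda=CnJ$, where $J=n\delta^2\log n\to\infty$. We first show that for $1\le k\le\sqrt n$,
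\begin{equation}\label{kinks}
\partial S_k\text{ has at most $CJ$ vertical edges in }\{|x_1|\le2\ell,\ x_2>0\}.
\end{equation}
Let $S_k$ miss $u$ rows and columns of $R$ in total. As $\delta\to0$, we have $P(R)-P(S_k)\le2nu+o(n^2)$. On the other hand $|Z\setminus S_k|\ge u\ell/2$. If $(\lambda-1)\ell\ge4n$, then \eqref{area} gives $|R\setminus S_k|=o(n^2)$. By Lemma \ref{density}(ii), $S_k$ contains all of $R$ except a frame of width $o(n)$.

Apply Lemma \ref{steps} to $Q^r=[-4\ell+r,4\ell-r]\times[0,y_r]$, $0\le r\le\ell$, where $y_r$ is maximal such that $S_k$ meets every row of $Q^r$. We find $r$ such that $\partial S_k$ has at most $CJ$ vertical edges inside $Q^r$. The row just above $Q^r$ is empty. Suppose that $S_k$ has a cell above this row with $|x_1|\le2\ell$, and let $D$ be its component. If $D\subset\{|x_1|\le3\ell\}$, then $D$ has height $o(n)$, which contradicts the first inequality in \eqref{component}. Otherwise at least $\ell$ columns contain four edges of $\partial S_k$. Then $|\partial S_k|\ge|\partial R|+2\ell-o(n)$, which contradicts $P(S_k)\le P(R)$. This proves \eqref{kinks}.

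The set $\cE_k$ splits into four parts, one at each end of $\cC$. By symmetry we consider only the upper part $\cE$. It is determined by the oriented arcs of $\partial S_k$ in $\{|x_1|\le2\ell,\ x_2>0\}$ that reach $\{|x_1|\le3\ell/2\}$. There are $O(1)$ such arcs. They are described by their starting points, their lengths, the positions of the vertical steps, and $O(J)$ directions. So $\cE$ belongs to a deterministic family of at most $n^C(Cn/J)^{CJ}\le e^{H_1}$ sets, where
\[
H_1=C\big(\log n+J\log(1/\delta)\big)\le CJ\log n .
\]

Let $m=\lfloor\delta^{-2}(\log n)^{-5/4}\rfloor\ge1$. Partition the edges into \emph{blocks} of $m$ consecutive horizontal translates of one edge. Let $\cE'$ be the union of the blocks contained in $\cE$, and let $\cE''=\cE\setminus\cE'$. A block meeting $\cE''$ lies within distance $C\rho$ of a vertical edge of the arcs or of the lines $|x_1|=\ell$. Hence $|\cE''|\le CJm\le Cn(\log n)^{-1/4}$. In a grid of $m\times1$ tiles, each arc visits a connected family of $O(J+n/m)$ tiles, and $\cE'$ is a union of blocks within boundedly many tiles of these families. There are at most $C^N$ connected families of $N$ tiles containing a given tile. So $\cE'$ has at most $e^{\min\{H_1,H_2\}}$ possible values, where
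\[
H_2=C\big(\log n+J(\log n)^{1/4}\big).
\]

Let $\widetilde Y_e$ be the variable $Y_e\mathbf 1_{\{|Y_e|\le\delta^{-1/2}\}}$ minus its mean. The discarded part of $Y_e$ has $L^3$-norm $O(\delta)$. By \eqref{animal}, replacing $Y_e$ by $\widetilde Y_e$ in \eqref{goal} causes an error with expectation $O(n\delta+nt)=o(\sigma\log n)$. Finally, Bernstein's inequality and a union bound show that w.h.p., for all possible $\cE$,
\[
\Big|\sum_{\cE'}\widetilde Y_e\Big|+\Big|\sum_{\cE''}\widetilde Y_e\Big|\le C\Big(\sqrt{nH_2}+\sqrt{n(\log n)^{-1/4}H_1}+\delta^{-1/2}H_1\Big).
\]
Since $nJ=\sigma^2\log n$, the right-hand side is at most
\[
C\sigma\log n\,\Big(J^{-1/2}+(\log n)^{-1/8}+n^{-1}\delta^{-3/2}+\delta^{1/2}\log(1/\delta)\Big)=o(\sigma\log n).
\]
This proves \eqref{goal}.
\end{proof}

\begin{thrm}\label{super}
Let the $c_e$ be i.i.d., bounded and centered, with an absolutely continuous law. Assume \eqref{elliptic} and $\delta_\e^2|\log\e|/\e\to\infty$. Let $U\subset\R^2$ be bounded and $\eta>0$. With probability tending to one as $\e\to0$, every discrete flow with $A_\e(0)\subset U$ satisfies
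\[
A_\e(t)\,\Delta\,A_\e(0)\subset\{x:\operatorname{dist}(x,\partial A_\e(0))\le\eta\}\qquad\text{for all }t\ge0 .
\]
\end{thrm}
\begin{proof}
We may assume $\eta<1/2$. Let $\ell=\lfloor\eta/(10\e)\rfloor$, and cover the $1$-neighborhood of $U$ by a bounded number of squares $\e Q_{\ell/2}(x)$. By Proposition \ref{stable} and stationarity, w.h.p.\ each $Q_{\ell/2}(x)$ lies in a stable subset of $Q_{6\ell}(x)$. If $\e Q_{\ell/2}(x)$ contains a point at distance more than $\eta$ from $\partial A_\e(0)$, then $Q_{6\ell}(x)$ lies in $A_0$ or in $A_0^c$, and the stable set stays on that side forever. By Lemma \ref{density}(iii) and induction on $k$, the flow never reaches points outside the $1$-neighborhood of $U$.
\end{proof}

\section{Dependence on the mixing assumption}
Rare levels also show that the mixing hypothesis in Theorem \ref{sub} cannot be replaced by ergodicity, even under the bound of \cite{Ruf}.

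\begin{xmpl}\label{ergodic}
Let $\delta_\e=\e$. There are a stationary field with $|c_e|\le1/(5\g)$, which is strongly mixing in the ergodic sense, and two deterministic sequences $\e_j,\e_j'\to0$ with the following property. Almost surely, the square of side $1.9\g$ shrinks according to the motion with threshold $2$ along $\e_j$, and is pinned along $\e_j'$.
\end{xmpl}
\begin{proof}
Let $n_j=2^{8^j}$ for $j\ge1$. Independently for all $e$ and $j$, declare $e$ a seed of generation $j$ with probability $n_j^{-3/2}$. Such a seed marks the edges of its line within distance $n_j$. An edge is marked with probability $q\le\sum_j3n_j^{-1/2}<1/2$. Put $c_e=-1/(5\g)$ on marked edges and $c_e=0$ elsewhere. This field is a factor of an i.i.d.\ field, hence strongly mixing in the ergodic sense. Since $|w_e|\le1$, \eqref{H} holds with $\Lambda=\max_I|w(I)|\le Cn$. The statements below hold almost surely for large $j$, by the Borel--Cantelli lemma.

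Let $n=n_j^2$. A generation $i>j$ marks an edge of $\cB$ with probability at most $Cn\,n_i^{-1/2}$, so these generations are absent. The marks of the other generations have range of dependence $2\sqrt n$, and their density tends to $q$. Hoeffding's inequality, applied to residue classes, gives $\max_I|w(I)|=o(n)$. So Proposition \ref{deterministic} applies, and the square shrinks.

Let $n=n_j^{3/4}$. As before, later generations are absent, and the earlier ones mark $q|I|+o(n)$ edges of each run $I$. Generation $j$ touches a given line of $\cB$ with probability at most $Cn^{-2/3}$ and covers it with probability at least $cn^{-2/3}$, independently for different lines. Hence all but $o(n)$ levels are regular, and any $n/\log n$ consecutive levels contain one with the profile $g_0=-(1-q)/5\le-1/10$, $g_i=0$ for $i\ge1$. This profile satisfies \eqref{trap} with $s'=1.85<1.9$. The second part of the proof of Proposition \ref{inner}, applied to all four arms at once, shows that they never lose more than $o(n)$ cells. By Lemmas \ref{fill}(a) and \ref{fast}, the square does not move in the limit.
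\end{proof}

\end{document}
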